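\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\rf}{$\mathbb R$-factorizable}
\newcommand{\res}{\mathord{\upharpoonright}}

\begin{document}

\title[Squares and images of $\mathbb R$-factorizable groups]{Squares and continuous images of $\mathbb R$-factorizable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that the square of an \rf\ topological group need not be \rf, even when the group is Lindel\"of. We also prove that if $\mathfrak b=\omega_1$ or $\mathfrak b=\mathfrak c$, and so whenever $\mathfrak c\leq\omega_2$, then a continuous isomorphic image of an \rf\ group need not be \rf.
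\end{abstract}
\maketitle

\section{Introduction}

Topological groups are assumed to be Hausdorff. A group is {\it Boolean} if it is a vector space over the two-element field $\mathbb F_2$. A space is {\it pseudo-$\aleph_1$-compact} if each of its locally finite families of nonempty open sets is countable. The cardinal $\mathfrak b$ is the least size of a subset of $\omega^\omega$ which is unbounded in the order $\leq^*$ of eventual dominance. For other terminology we follow \cite{AT}.

M.G. Tkachenko called a topological group $G$ {\it \rf} if every continuous $f:G\to\mathbb R$ can be written as $f'\circ\pi$, where $\pi$ is a continuous homomorphism of $G$ onto a second countable group and $f'$ is continuous; see \cite{T1} and Chapter 8 of \cite{AT}. We shall need one result from the theory of these groups.

\begin{Theorem}[\cite{AT}, Theorem 8.1.6]\label{tk}
Every Lindel\"of topological group is \rf.
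\end{Theorem}

Whether the class is productive was decided only recently. O.V. Sipacheva \cite{S} found a Lindel\"of group and a second countable group whose product is not \rf. E.A. Reznichenko \cite{R} gave further pairs of Lindel\"of groups with such a product, including one whose product is not pseudo-$\aleph_1$-compact. For spaces one would pass from two factors to a square by taking their topological sum, but for groups this is not possible. Y. Peng and L. Wu \cite{PW} obtained in ZFC a Lindel\"of group with a non-Lindel\"of square, using oscillations of walks on ordinals, but a non-Lindel\"of group may well be \rf. In \cite{RS} Reznichenko and Sipacheva list four problems which they regard as the most important ones left in the subject. The following are their Questions 3 and 2.

\begin{Question}\label{qsquare}
If $G$ is \rf, must $G\times G$ be \rf?
\end{Question}

\begin{Question}\label{qimage}
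Must every continuous homomorphic image of an \rf\ group be \rf?
\end{Question}

The answer to Question \ref{qimage} is positive for open homomorphisms (\cite{AT}, Theorem 8.4.2) and for images which are $P$-groups \cite{T2}. It is shown in \cite{RS} that an \rf\ group which is not pseudo-$\aleph_1$-compact would answer both questions negatively. We know of no published counterexample to either question, even under additional axioms.

Our approach comes from the paper \cite{DS} of A. Dow and R.M. Stephenson, Jr. Its subject is the class of {\it cellular-Lindel\"of} spaces, those in which every disjoint family of nonempty open sets is met, member by member, by one Lindel\"of subspace. In Section 4 of \cite{DS} a product is spoiled as follows. An uncountable set of pairs is made to converge to the diagonal of a square $S\times S$, the two factors are built on disjoint dense subsets of $S$ so that the diagonal is missed, and isolated points are added so that the pairs expand to disjoint open sets. We carry this out inside a single group. The new difficulty is that, along with the two coordinates of each pair, the group contains their sum, and the sums must accumulate somewhere if the group is to be Lindel\"of. We therefore use three disjoint dense sets, one for each line of the plane $\mathbb F_2^2$. Every vector lies on one of the lines, but no line contains a basis.

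Section 2 describes a class of Boolean groups and gives one test for the Lindel\"of property and one for $\mathbb R$-factorizability. In Section 3 we answer Question \ref{qsquare} negatively in ZFC. In fact, for every $n\geq1$ we find a group $G$ such that $G^n$ is Lindel\"of, while $G^{n+1}$ is not \rf, not pseudo-$\aleph_1$-compact and not cellular-Lindel\"of. We also give separable examples. In Section 4 we answer Question \ref{qimage} negatively under the assumption that $\mathfrak b=\omega_1$ or $\mathfrak b=\mathfrak c$. We have not been able to remove that assumption.

\section{Seeking a counterexample among Boolean groups}

Let $T=2^{<\omega}$, and let $T_m$ be the set of nodes of length less than $m$. For $s\in T$ put $[s]=\{t\in T:s\subset t\}$; here and below $\subset$ allows equality. We say that a set $A\subset T$ {\it converges to} $b\in2^\omega$ if every $x\in2^\omega\setminus\{b\}$ has an initial segment $s$ with $A\cap[s]=\emptyset$.

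Given a finite vector space $V$ over $\mathbb F_2$, let $D$ be the countable subgroup of $V^T$ consisting of the functions with finite support. For $v\in V$ and $x\in2^\omega\cup T$, define $e(v,x)\in V^T$ by
\[
e(v,x)(t)=\begin{cases}v&\text{if }t\subset x,\\0&\text{otherwise.}\end{cases}
\]

\begin{Definition}
A {\rm system} consists of a finite vector space $V$ over $\mathbb F_2$, a subspace $V_x\subset V$ for each $x\in2^\omega$, a set $B\subset2^\omega$, and for each $b\in B$ a set $A_b\subset T$ converging to $b$. The {\rm group of the system} is the subgroup $G$ of $V^T$ generated by
\[
D\cup\{e(v,x):x\in2^\omega,\ v\in V_x\},
\]
with a local base at $0$ formed by the subgroups
\[
N(m,Z)=\Bigl\{g\in G: g\text{ vanishes on }T_m\cup\bigcup_{b\in Z}A_b\Bigr\},
\]
where $m\in\omega$ and $Z\subset B$ is finite.
\end{Definition}

Thus $G$ is a zero-dimensional Boolean topological group whose topology refines the metrizable topology inherited from $V^T$. Refining the Cantor set at some of its points goes back to E. Michael \cite{M}, and groups generated by such refinements were used in \cite{GRS}, \cite{R} and \cite{S}. What matters here is that $V_x$ may vary with $x$.

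\begin{Fact}\label{basic}
Let $G$ be the group of a system.
\begin{enumerate}
\item Every $g\in G$ has the form $d+\sum_{i<k}e(v_i,x_i)$, where $d\in D$, the $x_i\in 2^\omega$ are distinct, and $0\neq v_i\in V_{x_i}$. Hence for each $x\in2^\omega$ the sequence $\langle g(x\res j):j\in\omega\rangle$ is eventually constant, with its final value in $V_x$.
\item If $x\in 2^\omega\setminus Z$, then $x$ has an initial segment $s$ such that $N(m,Z)$ contains every element of $G$ which vanishes off $[s]$.
\item If each $x\in2^\omega$ has only finitely many initial segments in each $A_b$, then each $g\in G$ has finite support on each $A_b$, and $D$ is dense in $G$.
\item For $n\geq1$, $G^n$ is the group of the system obtained by replacing $V$ and $V_x$ by $V^n$ and $V_x^n$.
\end{enumerate}
\end{Fact}

\begin{proof}
For (1), note that $e(v,x)+e(v',x)=e(v+v',x)$ and that distinct branches eventually separate. For (2), take $s$ of length at least $m$ with $[s]\cap A_b=\emptyset$ for all $b\in Z$. The first part of (3) follows from (1). Consequently the function which equals $g$ on $T_m\cup\bigcup_{b\in Z}A_b$ and is $0$ elsewhere belongs to $D\cap(g+N(m,Z))$. Part (4) is immediate.
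\end{proof}

The first test will be used to show that a product is not \rf.

\begin{Lemma}\label{test}
Suppose that $P$ is a finite product of groups of systems, that $P$ is \rf, and that $O\subset P$ is clopen. Then there is a countable $Z\subset2^\omega$ with the following property. For each $p\in P$ and $x\in2^\omega\setminus Z$ there is an initial segment $s$ of $x$ such that
\[
p+q\in O\iff p\in O
\]
for every $q\in P$ all of whose coordinates vanish off $[s]$.
\end{Lemma}

\begin{proof}
Factor the characteristic function $\chi_O$ through a continuous homomorphism $\pi$ onto a second countable group, and let $\{M_j:j\in\omega\}$ be a local base at the identity of that group. For each $j$ choose $N_j\subset\pi^{-1}(M_j)$ which is a product of subgroups of the form $N(m,Z')$, and let $Z$ be the union of all the finite sets $Z'$ involved. For every $p\in P$ there is a $j$ such that $\chi_O$ is constant on $p+N_j$. Now apply Fact \ref{basic}(2) in each factor.
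\end{proof}

The second test adapts T.C. Przymusi\'nski's method for obtaining Lindel\"of powers \cite{P1}, \cite{P2}. By a {\it $k$-tuple} of points of $2^\omega$ we shall always mean one with $k$ distinct coordinates. Two such tuples are {\it disjoint} if no coordinate of one is a coordinate of the other. For $\bar v=(v_i)_{i<k}\in(V\setminus\{0\})^k$, let $Y(\bar v)$ be the set of $k$-tuples $\bar x$ such that $v_i\in V_{x_i}$ for all $i<k$.

\begin{Lemma}\label{lind}
Let $G$ be the group of a system. Suppose that whenever $k\geq1$, $\bar v\in(V\setminus\{0\})^k$, and a closed set $C\subset(2^\omega)^k$ contains uncountably many pairwise disjoint members of $Y(\bar v)$, the set $C$ contains a member of $Y(\bar v)$ with no coordinate in $B$. Then $G$ is Lindel\"of.
\end{Lemma}

\begin{proof}
Fix an open cover $\mathcal U$ of $G$, and call a set {\it small} if it is covered by countably many members of $\mathcal U$. For $\bar x\in Y(\bar v)$ write $\varphi_{\bar v}(\bar x)=\sum_{i<k}e(v_i,x_i)$. By Fact \ref{basic}(1) it is enough to prove that $c+\varphi_{\bar v}[Y(\bar v)]$ is small for all $c\in G$ and all $\bar v$. We use induction on the length $k$ of $\bar v$. If $k=0$, the set is $\{c\}$.

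Let $k\geq1$, and let $Y'$ be the set of members of $Y(\bar v)$ with no coordinate in $B$. Given $\bar x\in Y'$, choose $U\in\mathcal U$ and $N(m,Z)$ with $c+\varphi_{\bar v}(\bar x)+N(m,Z)\subset U$. No $x_i$ is in $Z$, so there are $s_i\subset x_i$ as in Fact \ref{basic}(2). If $\bar y\in Y(\bar v)$ and $s_i\subset y_i$ for all $i$, then $e(v_i,x_i)+e(v_i,y_i)$ is an element of $G$ which vanishes off $[s_i]$, and therefore $c+\varphi_{\bar v}(\bar y)\in U$. So $\bar x$ has an open neighborhood $J$ in $(2^\omega)^k$ such that $c+\varphi_{\bar v}[J\cap Y(\bar v)]\subset U$. Countably many of these sets $J$ cover $Y'$. If $C$ is the complement of their union, then $c+\varphi_{\bar v}[Y(\bar v)\setminus C]$ is small.

Since $C$ is closed and misses $Y'$, a maximal pairwise disjoint subfamily of $C\cap Y(\bar v)$ is countable. Let $Q$ be the set of coordinates of its members. Every member of $C\cap Y(\bar v)$ has a coordinate in $Q$. Hence $c+\varphi_{\bar v}[C\cap Y(\bar v)]$ is covered by the countably many sets
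\[
\bigl(c+e(v_i,z)\bigr)+\varphi_{\bar w}[Y(\bar w)],
\]
where $i<k$, $z\in Q$, $v_i\in V_z$, and $\bar w$ is $\bar v$ with its $i$th term deleted. Each of these is small by the induction hypothesis.
\end{proof}

The hypothesis of Lemma \ref{lind} will be verified by means of the following special case of a theorem in \cite{P1}. We include its short proof.

\begin{Lemma}\label{perfect}
If a closed set $C\subset(2^\omega)^k$ contains uncountably many pairwise disjoint $k$-tuples, then it contains $\mathfrak c$ many.
\end{Lemma}

\begin{proof}
Let $R\subset C$ be an uncountable family of pairwise disjoint $k$-tuples. After discarding countably many, we may assume that an open set which meets $R$ does so in an uncountable set. We construct clopen boxes $J_s=\prod_{i<k}J_s^i$, for $s\in T$, each meeting $R$. Let $J_\emptyset$ be a box around a member of $R$ with pairwise disjoint sides. Given $J_s$, pick two members of $R\cap J_s$. Their $2k$ coordinates are distinct, so they have clopen box neighborhoods $J_{s^\frown0},J_{s^\frown1}\subset J_s$ whose $2k$ sides are pairwise disjoint and of diameter at most $2^{-|s|}$. For each $y\in2^\omega$, the set $\bigcap_jJ_{y\res j}$ consists of one $k$-tuple, which lies in $C$. These tuples are pairwise disjoint.
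\end{proof}

\section{ZFC counterexamples for squares}

Fix $n\geq1$. Let $V=\mathbb F_2^{\,n+1}$, with basis $u_0,\dots,u_n$, and let $\mathcal L$ be the finite set consisting of $V$ and its $n$-dimensional subspaces.

\begin{Lemma}\label{color}
There is an assignment $x\mapsto V_x$ from $2^\omega$ to $\mathcal L$ with the following property. If $k\geq1$, $L_0,\dots,L_{k-1}\in\mathcal L$, and a closed set $C\subset(2^\omega)^k$ contains uncountably many pairwise disjoint $k$-tuples, then $C$ contains a $k$-tuple $\bar x$ with $V_{x_i}=L_i$ for all $i<k$.
\end{Lemma}

The proof is postponed to the end of the section. Fix such an assignment and let
\[
B=\{x\in2^\omega:V_x=V\}.
\]
The set $B$ meets every Cantor subset of $2^\omega$, so $|B|=\mathfrak c$. The two examples below differ only in the sets $A_b$.

\begin{Claim}\label{power}
For any choice of sets $A_b$ converging to $b$, for $b\in B$, the group $G$ of the resulting system has a Lindel\"of $n$th power.
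\end{Claim}

\begin{proof}
We apply Lemma \ref{lind} to the system for $G^n$ given by Fact \ref{basic}(4). Let $v_0,\dots,v_{k-1}\in V^n$, and let $C\subset(2^\omega)^k$ be a closed set containing uncountably many pairwise disjoint $k$-tuples. The $n$ entries of $v_i$ lie in some $n$-dimensional subspace $L_i$ of $V$. By Lemma \ref{color}, $C$ contains a $k$-tuple $\bar x$ with $V_{x_i}=L_i$ for all $i$. Then $v_i\in V_{x_i}^n$ and $x_i\notin B$ for all $i$, as required.
\end{proof}

For a nonempty $t\in T$, write $t^-$ for its immediate predecessor.

\begin{Theorem}\label{main}
There is a Boolean topological group $G$ such that $G^n$ is Lindel\"of, while $G^{n+1}$ has a discrete family of $\mathfrak c$ nonempty clopen sets and is not \rf.
\end{Theorem}

\begin{proof}
For $x\in2^\omega$ let $A_x=\{t\in T\setminus\{\emptyset\}:t^-\subset x\}$. This set consists of the nonempty initial segments of $x$ and their siblings, and it converges to $x$. Let $G$ be the group of the system which uses the sets $A_b$, $b\in B$. By Claim \ref{power}, $G^n$ is Lindel\"of.

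For $b\in B$ and $i\leq n$ define the nonempty clopen sets
\[
U_b^i=e(u_i,b)+N(0,\{b\})\subset G,\qquad W_b=U_b^0\times\dots\times U_b^n\subset G^{n+1}.
\]
Let $b,b'\in B$ be distinct, and let $t$ be the shortest initial segment of $b$ which is not an initial segment of $b'$. Then $t\in A_b\cap A_{b'}$. The members of $U_b^i$ take the value $u_i$ at $t$, and those of $U_{b'}^i$ take the value $0$. So for each $i$ the family $\{U_b^i:b\in B\}$ is pairwise disjoint, and hence so is $\{W_b:b\in B\}$.

We show that $W=\bigcup_{b\in B}W_b$ is closed. Let $p=(g_0,\dots,g_n)$ be in its closure. For each $m$ there is a $b_m\in B$ such that $p+N(m,\emptyset)^{n+1}$ meets $W_{b_m}$. Thus $g_i$ agrees with $e(u_i,b_m)$ on $A_{b_m}\cap T_m$ for every $i\leq n$. If $z$ is a cluster point of the sequence $\langle b_m:m\in\omega\rangle$, it follows that $g_i$ agrees with $e(u_i,z)$ on all of $A_z$. By Fact \ref{basic}(1), $u_i\in V_z$ for every $i\leq n$. Hence $V_z=V$, which means that $z\in B$ and $p\in W_z$. So $W$ is clopen, and $\{W_b:b\in B\}$ is a discrete family.

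Suppose that $G^{n+1}$ is \rf, and let $Z$ be the countable set which Lemma \ref{test} provides for $W$. Choose $b\in B\setminus Z$ and let
\[
p=(e(u_0,b),\dots,e(u_n,b))\in W.
\]
Let $s\subset b$ be as in that lemma; we may lengthen it so that $s\neq\emptyset$. Let $d\in D$ take the value $u_0$ at $s$ and $0$ elsewhere. Then $p'=p+(d,0,\dots,0)$ belongs to $W$. Coordinate $1$ of $p'$ lies in $U_b^1$, so $p'$ must belong to $W_b$. But coordinate $0$ of $p'$ vanishes at $s$, and so is not in $U_b^0$. This is a contradiction.
\end{proof}

A Lindel\"of subspace can meet only countably many members of a discrete family. Taking $n=1$ and applying Theorem \ref{tk}, we have the answer to Question \ref{qsquare}.

\begin{Corollary}
There is a Lindel\"of, and hence \rf, group whose square is not \rf, not pseudo-$\aleph_1$-compact, and not cellular-Lindel\"of.
\end{Corollary}

Large cellularity is not needed for the failure of $\mathbb R$-factorizability, as the next theorem shows. For $v\in V$ and $t\in T$, we let $E(v,t)$ denote the clopen set of those $g\in G$ which agree with $e(v,t)$ on $T_{|t|+1}$.

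\begin{Theorem}\label{sep}
There is a separable Boolean topological group $G$ such that $G^n$ is Lindel\"of and $G^{n+1}$ is not \rf.
\end{Theorem}

\begin{proof}
This time let $A_b=\{t\in T\setminus\{\emptyset\}:t^-\subset b,\ t\not\subset b\}$. The resulting group $G$ is separable by Fact \ref{basic}(3), and $G^n$ is Lindel\"of by Claim \ref{power}. For $s\in T$ put
\[
O_s=E(u_0,s^\frown0)\times E(u_1,s^\frown1)\times\dots\times E(u_n,s^\frown1),
\]
and let $O=\bigcup_{s\in T}O_s$.

To see that the open set $O$ is closed, suppose that $p=(g_0,\dots,g_n)$ lies in $\overline O\setminus O$. For each $m$ the set $\bigcup_{s\in T_m}O_s$ is closed and misses $p$, so $p+N(m,\emptyset)^{n+1}$ meets $O_s$ for some $s$ of length at least $m$. For this $s$, each $g_i$ agrees with $e(u_i,s)$ on $T_m$. By K\"onig's lemma there is a $z\in2^\omega$ such that $g_i=e(u_i,z)$ for all $i\leq n$. As before, $z\in B$. The neighborhood $p+N(0,\{z\})^{n+1}$ of $p$ contains a point $(g_0',\dots,g_n')$ of some $O_s$. Both $g_0'$ and $g_1'$ vanish on $A_z$, so no initial segment of $s^\frown0$ or of $s^\frown1$ is in $A_z$. This forces both $s^\frown0\subset z$ and $s^\frown1\subset z$, which is impossible.

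If $G^{n+1}$ were \rf, we could take $Z$ as in Lemma \ref{test} for $O$, a point $b\in B\setminus Z$, and $p=(e(u_0,b),\dots,e(u_n,b))$. Note that $p\notin O$. For every $s\subset b$, however, the point
\[
(e(u_0,s^\frown0),e(u_1,s^\frown1),\dots,e(u_n,s^\frown1))
\]
lies in $O$, and its coordinates agree with those of $p$ off $[s]$. This contradicts the choice of $Z$.
\end{proof}

It remains to supply the assignment.

\begin{proof}[Proof of Lemma \ref{color}]
There are $\mathfrak c$ triples $(k,C,(L_i)_{i<k})$ to be considered; list them in order type $\mathfrak c$. When we reach a given triple, $V_x$ has been defined for fewer than $\mathfrak c$ points $x$. By Lemma \ref{perfect}, $C$ contains a $k$-tuple $\bar x$ none of whose coordinates is among these points. Set $V_{x_i}=L_i$ for $i<k$. At the end, define $V_x$ arbitrarily for the points which have not been used.
\end{proof}

\section{Consistent counterexamples with one factor countable}

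Continuous images of Lindel\"of groups are Lindel\"of, so a counterexample to Question \ref{qimage} must be \rf\ for some other reason. We shall construct a group on which each continuous real function remains continuous for a coarser Lindel\"of group topology, one which depends on the function. The continuous image will be a product with a countable factor. As in Theorem 2.2 of \cite{DS}, it is spoiled by placing a different open set over each of countably many pieces of that factor.

Throughout this section we assume that $\mathfrak b=\omega_1$ or $\mathfrak b=\mathfrak c$. Recall that $\mathfrak b$ is regular and uncountable. Fix an unbounded, $\leq^*$-increasing sequence $\langle\ell_\alpha:\alpha<\mathfrak b\rangle$ of strictly increasing functions in $\omega^\omega$ such that $\ell_\alpha(j)>j$ for all $j$. Let $X=2^\omega$ if $\mathfrak b=\mathfrak c$, and otherwise let $X$ be any subset of $2^\omega$ of size $\omega_1$. Enumerate $X$ without repetitions as $\{b_\alpha:\alpha<\mathfrak b\}$, and write $X_\delta=\{b_\alpha:\alpha<\delta\}$.

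Let $V=\mathbb F_2$, with $V_x=V$ for $x\in X$ and $V_x=\{0\}$ otherwise. For $b=b_\alpha$, let $A_b$ be the set of all $t\in T$ such that $t\not\subset b$ and $|t|=\ell_\alpha(j)$, where $j$ is the first place at which $t$ differs from $b$. Each $x\in2^\omega\setminus\{b\}$ has exactly one initial segment in $A_b$, and no proper extension of that segment is in $A_b$. The branch $b$ itself has no initial segment in $A_b$. So $A_b$ converges to $b$, and Fact \ref{basic}(3) applies.

Let $G$ be the group of this system with $B=X$. For $\delta<\mathfrak b$, let $G_\delta$ be the same abstract group with the coarser topology obtained by taking $B=X_\delta$. We state the two properties that we need, and prove them after deducing the theorem.

\begin{Claim}\label{initial}
Each $G_\delta$ is Lindel\"of.
\end{Claim}

\begin{Claim}\label{reflect}
For each continuous $f:G\to\mathbb R$ there is a $\delta<\mathfrak b$ such that $f$ is continuous on $G_\delta$.
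\end{Claim}

\begin{Theorem}\label{image}
Assume that $\mathfrak b=\omega_1$ or $\mathfrak b=\mathfrak c$. Then there are a separable \rf\ Boolean group $G$ and a countable Boolean topological group $F$ such that $G\times F$ is not \rf, although it is a continuous isomorphic image of an \rf\ group.
\end{Theorem}

\begin{proof}
Let $G$ be as above. It is separable because $D$ is dense. By Claims \ref{initial} and \ref{reflect} and Theorem \ref{tk}, each continuous real function on $G$ factors through a continuous homomorphism of some $G_\delta$ onto a second countable group. That homomorphism is continuous on $G$ as well, so $G$ is \rf.

For $b\in X$, let $A_b'$ be the set of nodes which have no initial segment in $A_b$. If $x\neq b$ and $s$ is the initial segment of $x$ in $A_b$, then $[s]\cap A_b'=\emptyset$, so $A_b'$ converges to $b$. Let $F$ be the group of the system in which $V=\mathbb F_2$, every $V_x$ is $\{0\}$, $B=X$, and the convergent sets are the $A_b'$. The underlying group of $F$ is $D$.

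Let $F_0$ be $D$ with the discrete topology. The identity map $G\times F_0\to G\times F$ is a continuous isomorphism, and $G\times F_0$ is \rf. Indeed, given a continuous $f$ on $G\times F_0$, factor each function $f(\cdot,d)$ through a continuous homomorphism $\pi_d$ of $G$ onto a second countable group. Then $f$ factors through $(g,d')\mapsto(\langle\pi_d(g):d\in D\rangle,d')$.

With the sets $E(1,t)\subset G$ defined as in Section 3, consider the open set
\[
O=\bigcup_{t\in T}E(1,t)\times\{d\in F:d(t)=1\}\subset G\times F.
\]
We show that $O$ is closed. Fix $(g,d)\notin O$, and choose $m$ so that $d$ vanishes off $T_m$. If $(g',d')$ agrees with $(g,d)$ on $T_m$, then no node $t\in T_m$ witnesses that $(g',d')\in O$, since it would witness the same for $(g,d)$. The longer nodes are dealt with in two cases.

Suppose first that $g$ is not of the form $e(1,x)$ with $x\in2^\omega$. Then for some $j\geq m$, $g$ belongs to no $E(1,t)$ with $|t|=j$. Increase $m$ to $j+1$. If $g'$ agrees with $g$ on $T_m$, then $g'\notin E(1,t)$ whenever $|t|\geq m$. So the pairs which agree with $(g,d)$ on $T_m$ form a neighborhood of $(g,d)$ missing $O$.

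Suppose next that $g=e(1,x)$. Then $x\in X$ by Fact \ref{basic}(1). Consider the neighborhood of $(g,d)$ consisting of those $(g',d')$ for which $g'$ agrees with $g$ on $T_m\cup A_x$ and $d'$ agrees with $d$ on $T_m\cup A_x'$. If $|t|\geq m$ and $d'(t)=1$, then $t\notin A_x'$, so $t$ has an initial segment $t'\in A_x$. Since $g'(t')=g(t')=0$, we have $g'\notin E(1,t)$. So this neighborhood misses $O$.

Finally, suppose that $G\times F$ is \rf, and let $Z$ be as in Lemma \ref{test} for $O$. Choose $x\in X\setminus Z$. The point $(e(1,x),0)$ is not in $O$. But if $s$ is any initial segment of $x$ and $d$ is the characteristic function of $\{s\}$, then $(e(1,x),d)\in O$. This contradicts the choice of $Z$.
\end{proof}

\begin{Corollary}
If $\mathfrak c\leq\omega_2$, or if Martin's Axiom holds, then the answer to Question \ref{qimage} is negative.
\end{Corollary}

We now prove the two claims.

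\begin{proof}[Proof of Claim \ref{initial}]
We use Lemma \ref{lind}. Let $C\subset(2^\omega)^k$ be a closed set containing uncountably many pairwise disjoint $k$-tuples from $X$. Then it contains $\mathfrak b$ many: this is trivial if $\mathfrak b=\omega_1$, and otherwise $X=2^\omega$ and Lemma \ref{perfect} applies. Since $|X_\delta|<\mathfrak b$, one of these tuples has no coordinate in $X_\delta$.
\end{proof}

For Claim \ref{reflect} we need a property of unbounded chains. It is familiar from the study of the sets of reals which they determine (compare \cite{BS}). The use of such chains to control a refined metric topology is due to S. Todor\v cevi\'c \cite{To}.

\begin{Fact}\label{gaps}
For each $h\in\omega^\omega$ there is a $\gamma(h)<\mathfrak b$ with the following property. If $I\subset\mathfrak b\setminus\gamma(h)$ is finite, then for infinitely many $m$ no function $\ell_\alpha$, $\alpha\in I$, takes a value in the interval $[m,h(m))$.
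\end{Fact}

\begin{proof}
We may assume that $h(m)>m$ for all $m$. Put $k_0=0$ and $k_{i+1}=h(k_i)$. Choose $\gamma=\gamma(h)$ so that $\ell_\gamma(j)\geq k_{j^2}$ for infinitely many $j$. Given a finite $I\subset\mathfrak b\setminus\gamma$, there are infinitely many $j>|I|+1$ such that $\ell_\alpha(j)\geq k_{j^2}$ for all $\alpha\in I$. For such a $j$, the functions $\ell_\alpha$, $\alpha\in I$, take at most $j|I|$ values below $k_{j^2}$ altogether. As $j|I|<j^2-j$, they all miss one of the intervals $[k_i,k_{i+1})$ with $j\leq i<j^2$.
\end{proof}

\begin{proof}[Proof of Claim \ref{reflect}]
For a finite $Z\subset X$, write $A_Z=\bigcup_{b\in Z}A_b$. Let $\mathcal S(Z)$ be the countable family of all sets
\[
\{d\in D:d\res A_Z=a\text{ and }\epsilon f(d)>r\},
\]
where $a:A_Z\to\mathbb F_2$ has finite support, $\epsilon\in\{1,-1\}$, and $r$ is rational. There are only finitely many functions from $T_m$ to $\mathbb F_2$. So for each $S\subset D$ there is an $h_S\in\omega^\omega$ such that, for every $m$,
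\begin{equation}\label{short}
\begin{gathered}
\text{each $d\in S$ agrees on $T_m$ with some $d'\in S$}\\
\text{which vanishes off $T_{h_S(m)}$.}
\end{gathered}
\end{equation}
Since $\mathfrak b$ is regular and uncountable, a closing-off argument of length $\omega$ gives a $\delta<\mathfrak b$ such that $\gamma(h_S)\leq\delta$ whenever $Z\subset X_\delta$ is finite and $S\in\mathcal S(Z)$.

Fix $g\in G$, $\epsilon\in\{1,-1\}$, and a rational $r>\epsilon f(g)$. It suffices to find a neighborhood of $g$ in $G_\delta$ on which $\epsilon f\leq r$. Because $f$ is continuous on $G$, there are $m_0\in\omega$ and finite sets $Z\subset X_\delta$ and $Z'\subset X\setminus X_\delta$ such that
\begin{equation}\label{nbhd}
\epsilon f<r\quad\text{on}\quad g+N(m_0,Z\cup Z').
\end{equation}
By Fact \ref{basic}(3), $g$ has finite support on $A_Z$ and on $A_{Z'}$. In particular,
\[
S=\{d\in D:d\res A_Z=g\res A_Z\text{ and }\epsilon f(d)>r\}
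\]
belongs to $\mathcal S(Z)$. The lengths of the nodes in $A_{b_\alpha}$ are values of $\ell_\alpha$. So Fact \ref{gaps} yields an $m\geq m_0$ such that no node of $A_{Z'}$ has its length in $[m,h_S(m))$. We take $m$ so large that $g$ also vanishes on $A_{Z'}\setminus T_m$.

We claim that $\epsilon f\leq r$ on $g+N(m,Z)$, which is a neighborhood of $g$ in $G_\delta$. Otherwise, since $f$ is continuous and $D$ is dense in $G$, this set contains some $d\in D$ with $\epsilon f(d)>r$. Then $d\in S$. Choose $d'\in S$ as in (\ref{short}). It agrees with $g$ on $T_m$, because $d$ does, and on $A_Z$, because $d'\in S$. A node of $A_{Z'}$ either lies in $T_m$ or has length at least $h_S(m)$, and at nodes of the second kind outside $T_m$ both $d'$ and $g$ vanish. Thus $d'\in g+N(m_0,Z\cup Z')$. But $\epsilon f(d')>r$, contrary to (\ref{nbhd}).
\end{proof}

\section{Remarks on the hypothesis of Theorem \ref{image}}

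The assumption on $\mathfrak b$ was used only in Claim \ref{initial}. The construction works for any $X\subset2^\omega$ of size $\mathfrak b$ such that, for every $k$, each closed subset of $(2^\omega)^k$ which contains uncountably many pairwise disjoint $k$-tuples from $X$ contains $\mathfrak b$ many of them. A model in which Question \ref{qimage} has a positive answer would therefore have to satisfy $\omega_1<\mathfrak b<\mathfrak c$ and contain no such set. By the argument with $F_0$ above, a negative answer in ZFC would follow from a positive answer to the next question.

\begin{Question}
Is there in ZFC an \rf\ group whose product with some countable topological group is not \rf?
\end{Question}

\end{document}
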